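\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf The CMV bispectral problem with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
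\maketitle

\begin{abstract}
Gr\"unbaum and Vel\'azquez proved that the Lebesgue measure is the only measure on the unit circle whose orthogonal Laurent polynomials are eigenfunctions of a differential operator. Vinet and Zhedanov found further examples by allowing reflections in the operator. We find all the solutions for operators of any order built from derivatives and any finite group of rotations and reflections, even when finitely many eigenvalue equations are omitted. They are explicit weights of Jacobi type on $2N$ arcs, with arbitrary masses at those endpoints where the exponents are integers. For pure differential operators, we extend the tridiagonal theorem of Gr\"unbaum and Vel\'azquez to every bandwidth, and we solve the bispectral problem for matrix valued measures.
\end{abstract}

{\footnotesize\noindent{\it AMS Mathematics Subject Classification}: 42C05, 47B36, 33C47.}

\section{Introduction}

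The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG}, which grew out of time-and-band limiting, asks for functions that satisfy an eigenvalue equation in each of two variables. Its oldest instance is Bochner's classification \cite{Bo} of the polynomial eigenfunctions of second order differential operators. Krall \cite{Kr} asked what happens for orthogonal polynomials and operators of any order. For positive measures of compact support the answer, due to Kwon and Lee \cite{KL}, is a Jacobi weight, with a mass allowed at an endpoint when the exponent there is an integer. Operators for these measures were constructed in \cite{KK}. Castillo and Shapiro \cite{CS} have recently solved Krall's problem in full.

On the unit circle, Jacobi matrices give way to CMV matrices \cite{CMV,Si}, whose formal eigenvectors are the orthonormal Laurent polynomials (OLP) $x_n$. Gr\"unbaum and Vel\'azquez \cite{GV} showed that only the Lebesgue measure makes the $x_n$ eigenfunctions of a differential operator $D$. Their main theorem reaches this conclusion assuming only that $Dx_n\in\spn\{x_{n-1},x_n,x_{n+1}\}$ for large $n$. A different formulation, with coefficients depending on the degree, is studied in \cite{BM}.

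The picture changes for operators of Dunkl type, which may also contain reflections of the variable. Vinet and Zhedanov \cite{VZ1} showed that the OLP of the Jacobi weight on the circle, which are the nonsymmetric Jacobi polynomials \cite{KB}, are eigenfunctions of a first order operator involving $z\mapsto1/z$. In \cite{VZ2} they did the same for the sieved Jacobi weights, using the reflections of a dihedral group. The classification of the ``CMV-classical'' polynomials is posed as an open problem in \cite{VZ1}.

We solve this problem for differential-reflection operators of arbitrary order and for every finite group of isometries of the circle. The answer is Theorem~\ref{thm:main}. Up to a rotation, the solutions are the weights $\prod_\zeta|z-\zeta|^{a_\zeta}$ on the arcs $e_1<2\cos Nt<e_2$, where $z=e^{it}$ and $\zeta$ runs over the endpoints of the arcs. The exponents obey a simple congruence condition, and masses can be added at the endpoints with integer exponents. The trivial group gives the eigenfunction theorem of \cite{GV}. The examples of \cite{VZ1,VZ2} are the rotation invariant lifts of the Jacobi weights, with full support and no masses. The list also contains measures with gaps, measures with no symmetry, and measures with mass points. Even for one reflection and order one there is a four-parameter family on two arcs, which we have not found in the literature.

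Section~\ref{sec:ad} turns Dunkl operators into matrix differential operators in $y=z^N+z^{-N}$, as is done for $N=1$ in \cite{KB}. It also adapts the ad-conditions and the reduction to Hermitian solutions of \cite{DG,GV}. Section~\ref{sec:J} describes the measures. Section~\ref{sec:end} analyses the conditions that an endpoint imposes on an operator. Counting them proves, in Section~\ref{sec:exist}, that all our measures are bispectral. Dimension counts of this kind were used to produce commuting operators in \cite{CY1}, and operators having an adjoint are the basic tool of \cite{CY2}. Section~\ref{sec:gen} proves that there are no other solutions. Its starting point, a lower bound for the vanishing of the leading coefficient at an endpoint, has scalar antecedents in \cite{KL,CS}. In particular, the root counting in Proposition~\ref{prop:local}(ii) and the estimate in Lemma~\ref{lem:pole} parallel the local bounds in \cite[Section~3]{CS}. We do not use the classification theorems of those papers.

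Section~\ref{sec:band} returns to pure differential operators. It replaces ``tridiagonal'' in the main theorem of \cite{GV} by an arbitrary bandwidth, with a necessary and sufficient condition, and answers the question on matrix measures raised at the end of that paper.

\section{Dunkl operators and ad-conditions}\label{sec:ad}

Let $\mu$ be a probability measure with infinite support on the unit circle $\T$, and let $\langle f,p\rangle=\int f\bar p\,d\mu$. We write
\[
\cP=\C[z,z^{-1}],\qquad \vartheta=z\frac{d}{dz},\qquad f_*(z)=\overline{f(1/\bar z)}.
\]
The OLP $x_n$ come from orthonormalizing $1,z^{-1},z,z^{-2},z^2,\dots$. We put $\chi_n=x_{n*}$ and $\cP_n=\spn\{x_0,\dots,x_n\}$. Up to a power of $z$, one of $x_n,\chi_n$ is the $n$th Szeg\H{o} polynomial, whose zeros lie in the open unit disk \cite[Sections 1.7 and 4.2]{Si}. Hence
\begin{equation}\label{eq:zeros}
x_n\text{ and }\chi_n\text{ have no common zero in }\C\setminus\{0\},\text{ and no zero on }\T.
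\end{equation}

\begin{defn}
Let $G$ be a finite group of rotations $z\mapsto qz$ and reflections $z\mapsto q/z$, with $|q|=1$. A \emph{$G$-operator} is a sum
\[
L=\sum_{g\in G}L_gT_g,\qquad T_gf=f\circ g,\qquad L_g=\sum_k c_{g,k}(z)\vartheta^k,
\]
with finitely many rational coefficients $c_{g,k}$. Its order is the largest order of the $L_g$. The measure $\mu$ is \emph{$G$-bispectral} if there is a $G$-operator $L\colon\cP\to\cP$ of positive order such that $Lx_n=\lambda_nx_n$, $\lambda_n\in\C$, for all but finitely many $n$.
\end{defn}

Let $G_N$ be the group of order $d=2N$ generated by $z\mapsto e^{2\pi i/N}z$ and $z\mapsto 1/z$. Rotating the variable preserves the spaces $\cP_n$, and so preserves the problem. After a rotation, a group containing a reflection is some $G_N$, and any other group is contained in some $G_N$. Set
\[
y=z^N+z^{-N},\qquad \dot y=\frac{dy}{dt}=iN(z^N-z^{-N}),\qquad \partial=\frac{d}{dy},\qquad \Tr f=\sum_{g\in G_N}f\circ g .
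\]
We say that $z$ lies \emph{over} $y(z)$.

The first $d$ terms $b_0,\dots,b_{d-1}$ of $1,z^{-1},z,\dots$ form a basis of $\cP$ over $\C[y]$, and
\begin{equation}\label{eq:basis}
y^kb_i\in\cP_{kd+i}\setminus\cP_{kd+i-1}.
\end{equation}
We identify $f=\sum f_i(y)b_i$ with the column $\mathbf f=(f_i)$. The extension $\C(z)/\C(y)$ is Galois with group $G_N$. Thus the sums $\sum c_gT_g$ are exactly its $\C(y)$-linear endomorphisms, and the trace of such a sum is $\Tr c_{\id}$. It follows that the $G_N$-operators of order $r$ are exactly the operators
\[
L=\sum_{k=0}^r\bA_k(y)\,\partial^k,\qquad \bA_r\neq0,
\]
with rational $d\times d$ matrix coefficients, acting on $\mathbf f$. Such an operator preserves $\cP$ iff all the $\bA_k$ are polynomial.

\begin{lem}\label{lem:ad}
A linear map $L\colon\cP\to\cP$ is a $G_N$-operator of order at most $r$ iff $(\ad y)^{r+1}L=0$, where $(\ad y)L=yL-Ly$.
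\end{lem}

\begin{proof}
We have $(\ad y)^r(\bA\partial^r)=(-1)^rr!\,\bA$, which gives necessity. Conversely, $(\ad y)^rL$ commutes with $y$, so it is a polynomial matrix $(-1)^rr!\,\bA$. Apply induction to $L-\bA\partial^r$.
\end{proof}

\begin{lem}\label{lem:flag}
For a $G_N$-operator $L\colon\cP\to\cP$ the following are equivalent:
\begin{itemize}
\item[(i)] $L\cP_n\subset\cP_n$ for all large $n$.
\item[(ii)] $L\cP_n\subset\cP_n$ for all $n$.
\item[(iii)] Every $c_{g,k}$ is finite at $0$ and $\infty$, and vanishes at $\infty$ if $g$ is a reflection.
\end{itemize}
\end{lem}

\begin{proof}
We have $Lz^m=z^mU_m+z^{-m}V_m$, where
\[
U_m=\sum_{g(z)=qz}\sum_kq^mm^kc_{g,k},\qquad V_m=\sum_{g(z)=q/z}\sum_kq^m(-m)^kc_{g,k}.
\]
This shows that (iii) implies (ii). The orders of the poles of $U_m,V_m$ are bounded independently of $m$. So, for large $m$, the condition $Lz^m\in\cP_{2m}$ forces $U_m(\infty)$ and $V_m(0)$ to be finite. Likewise $Lz^{-m}\in\cP_{2m-1}$ forces $U_{-m}(0)$ to be finite and $V_{-m}(\infty)=0$. The sequences $q^mm^k$ are linearly independent on every half-line, so (i) implies (iii).
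\end{proof}

\begin{prop}\label{prop:sym}
Let $L\colon\cP\to\cP$ be a $G_N$-operator of positive order with $Lx_n=\lambda_nx_n$ for large $n$. Then every $x_n$ is an eigenfunction of $L$, and one of $L+L^\dagger$, $i(L-L^\dagger)$ is a symmetric $G_N$-operator of positive order with the same eigenfunctions. If $L$ is symmetric, it has infinitely many distinct eigenvalues.
\end{prop}

\begin{proof}
The matrix of $L$ in the basis $x_n$ is diagonal up to finitely many entries, so the adjoint $L^\dagger$ is defined on $\cP$. Since $y$ is symmetric, Lemma~\ref{lem:ad} shows that $L^\dagger$ is a $G_N$-operator. By Lemma~\ref{lem:flag} both $L$ and $L^\dagger$ preserve every $\cP_n$, so they are diagonal. This proves the first two claims.

If $L$ is symmetric of order $r$, then $i^r\bA_r$, a real multiple of $i^r(\ad y)^rL$, is a non-zero symmetric operator. Hence $\bA_r$ is not nilpotent, and $P(L)\ne0$ for every polynomial $P\ne0$.
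\end{proof}

This already settles the case without reflections. It includes a short proof of \cite[Corollary~6.6]{GV}.

\begin{prop}\label{prop:rot}
If $G$ consists of rotations, the only $G$-bispectral measure is the Lebesgue measure.
\end{prop}

\begin{proof}
Here $V_m=0$, so $U_m$ is a Laurent polynomial which is finite at $0$ and $\infty$. Thus $Lz^m=\ell(m)z^m$ with $\ell(m)=\sum q^mm^kc_{g,k}$ and constant $c_{g,k}$. The sequence $\ell$ is unbounded because $L$ has positive order. As $L$ is diagonal in an orthonormal basis, eigenfunctions with different eigenvalues are orthogonal. If $\int z^jd\mu\ne0$ for some $j\ne0$, then $\ell(m+j)=\ell(m)$ for all $m$, a contradiction. Conversely, $L=\vartheta$ works for the Lebesgue measure.
\end{proof}

Finally we describe the inner product in matrix form. Let $\Sigma_{ij}$ be the image of $\bar b_ib_j\mu$ under $y$, so that $\langle f,p\rangle=\int\mathbf p^\dagger\,d\Sigma\,\mathbf f$. Polynomials are dense in $C^r[-2,2]$, so the symmetry of a $G_N$-operator on $\cP$ extends to all smooth vectors $\mathbf f,\mathbf p$. We can therefore localize it with cutoff functions of $y$.

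Suppose that over some interval $d\mu=\omega(y)h(z)|dy|$, where $|dy|=|\dot y|\,dt$ and $h$ is rational. Then $d\Sigma=\bW dy$ there, with
\begin{equation}\label{eq:W}
\bW=\omega\bH,\qquad \bH=\big(\Tr(h\,b_{i*}b_j)\big)=\bH_0\mathbf M_u,\qquad u=h\dot y .
\end{equation}
Here $\mathbf M_u$ is the matrix of multiplication by $u$, and $\bH_0=(\Tr(b_{i*}b_j/\dot y))$. \emph{The matrix $\bH_0$ is polynomial with polynomial inverse.} This is Euler's lemma \cite[Chapter~III, \S6]{Se}: for $F$ monic and separable, $\Tr(fp/F'(z))$ is a perfect $\C[y]$-valued pairing on $\C[y][z]/(F)$. In our case $F=z^{2N}-yz^N+1$, the quotient is $\cP$, and $F'(z)=-iz^{N-1}\dot y$.

We write $L^*=\sum(-\partial)^k\circ\bA_k(\bar y)^\dagger$ for the Lagrange adjoint. The formal adjoint with respect to $\bW$ is $L^\sharp=\bW^{-1}L^*\bW$. It has rational coefficients when $\omega'/\omega$ is rational.

\section{Measures of Jacobi type}\label{sec:J}

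Fix $N\geq1$ and $-2\le e_1<e_2\le2$. The set
\[
E=\{z\in\T:\ e_1<y<e_2\}
\]
consists of $2N$ open arcs, separated by $2N$ \emph{gaps}. The two ends of a gap lie over the same $e_j$. If $e_j=\pm2$ the gap is a point, which we count as two ends. Let $Z_j$ be the list of the $2N$ ends over $e_j$, so that $|y-e_j|=\prod_{\zeta\in Z_j}|z-\zeta|$ on $\T$.

\begin{defn}\label{def:J}
The measure $\mu$ is of \emph{Jacobi type with index $N$} if, for some $e_1,e_2$,
\[
d\mu=c\,1_E\prod_{\zeta\in Z_1\cup Z_2}|z-\zeta|^{a_\zeta}\,dt+\sum_{\zeta\in Z_1\cup Z_2}M_\zeta\delta_\zeta,
\qquad c>0,\quad a_\zeta>-1,\quad M_\zeta\geq0,
\]
and the following conditions hold:
\begin{itemize}
\item[(J1)] Exponents in the same list $Z_j$ differ by integers, and those at the two ends of a gap differ by an odd integer.
\item[(J2)] $M_\zeta=0$ unless $a_\zeta$ is an integer.
\end{itemize}
\end{defn}

The weights $|1-z^N|^{2\alpha+1}|1+z^N|^{2\beta+1}$ of \cite{VZ1,VZ2} have $[e_1,e_2]=[-2,2]$, exponents $\alpha,\alpha+1$ at each gap over $2$, and exponents $\beta,\beta+1$ at each gap over $-2$. The Lebesgue measure is the case $\alpha=\beta=-1/2$.

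\begin{lem}\label{lem:J}
The measure $\mu$ is of Jacobi type with index $N$ iff it is the sum of
\[
1_E\,\omega(y)h(z)|dy|,\qquad \omega=(y-e_1)^{\gamma_1}(e_2-y)^{\gamma_2},
\]
and of masses over those $e_j$ with $\gamma_j\in\Z$. Here $h$ is rational and positive on $E$, and all zeros and poles of $u=h\dot y$ in $\C\setminus\{0\}$ lie over $e_1,e_2$.
\end{lem}

\begin{proof}
Given (J1), write $a_\zeta=\gamma_j+k_\zeta$ for $\zeta=e^{it_\zeta}\in Z_j$, with $k_\zeta\in\Z$. The two $k_\zeta$ of each gap have odd sum, so $\sum k_\zeta$ is even. Hence $u=\pm c\prod(2\sin\frac{t-t_\zeta}{2})^{k_\zeta}$ is a rational function of $z$. Like $\dot y$, it changes sign across every gap. With the right sign, $h=u/\dot y$ is positive on $E$, and the weight is $\omega|u|=\omega h|\dot y|$.

Conversely, such a $u$ has modulus $c\prod|z-\zeta|^{k_\zeta}$ on $\T$. It changes sign across every gap, so its total order on each gap is odd. If the gap is a point, split this order as $k+(k+1)$ between the two ends. Then $a_\zeta=\gamma_j+k_\zeta$ satisfies (J1) and (J2), and $a_\zeta>-1$ because $\mu$ is finite.
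\end{proof}

Before dealing with arbitrary order, we show by hand that gaps occur in order one.

\begin{ex}\label{ex:arcs}
Let $N=1$. Choose $\zeta_j\in\T$ over $e_j$ and $\gamma_1,\gamma_2>-1$, and put
\[
\eta=\frac{(z-\zeta_1)(z-\zeta_2)}{z},\qquad \tilde\eta(z)=\eta(1/z),\qquad \Pi=(y-e_1)(e_2-y).
\]
Then $\eta\tilde\eta=-\zeta_1\zeta_2\Pi$, $\eta^2=\zeta_1\zeta_2|\eta|^2$ on $\T$, and $\eta-\tilde\eta=(1-\zeta_1\zeta_2)(z-z^{-1})$. So $h=\tilde\eta/(\tilde\eta-\eta)$ is positive on $E$, and $1_E\,\omega h|dy|$ is a multiple of
\[
1_E\,|z-\zeta_1|^{\gamma_1}|z-\bar\zeta_1|^{\gamma_1+1}|z-\zeta_2|^{\gamma_2}|z-\bar\zeta_2|^{\gamma_2+1}\,dt .
\]
Every Laurent polynomial is uniquely $p(y)+\eta\,q(y)$. Since $\Tr h=1$, $\Tr(h\eta)=0$ and $\Tr(h\eta\eta_*)=\Pi$, its squared norm is proportional to $\int_{e_1}^{e_2}(|p|^2+\Pi|q|^2)\,\omega\,dy$. With $\kappa=\gamma_1+\gamma_2+1$, the first order $G_1$-operator
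\[
L(p+\eta q)=-\omega^{-1}(\Pi\omega q)'+\eta\,(p'-\kappa q)
\]
is therefore symmetric. Let $P_m$ and $Q_m$ be the monic Jacobi polynomials for $\omega$ and $\Pi\omega$. For $m\ge1$, the functions $P_m$ and $\eta Q_{m-1}$ span $\cP_{2m}\ominus\cP_{2m-2}$. Also $LP_m=m\eta Q_{m-1}$ and $L(\eta Q_{m-1})=(m+\kappa)P_m-\kappa\eta Q_{m-1}$. The combination without a term $z^m$ gives $x_{2m-1}$, and the other eigenvector gives $x_{2m}$:
\[
\begin{aligned}
x_{2m-1}&\propto P_m-\eta Q_{m-1}, &\qquad \lambda_{2m-1}&=-m-\kappa,\\
x_{2m}&\propto(m+\kappa)P_m+m\eta Q_{m-1}, & \lambda_{2m}&=m .
\end{aligned}
\]
The case $\zeta_1=-1$, $\zeta_2=1$ is the Jacobi example of \cite{VZ1}. When $-2<e_1<e_2<2$ the support consists of two disjoint arcs.
\end{ex}

\section{The endpoint conditions: splitting}\label{sec:end}

Near an endpoint the matrix measure $\Sigma$ can be diagonalized, which reduces local questions to scalar ones.

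\begin{lem}\label{lem:split}
Suppose that, over a neighbourhood of $e\in[-2,2]$, the measure $\mu$ consists of masses over $e$ and of $\omega(y)h(z)|dy|$ with $h$ rational. Suppose that $\omega=0$ on one side of $e$, and that $\omega,h>0$ over the other side, which lies in $(-2,2)$. Then there is a matrix $\bU(y)$, holomorphic and invertible near $e$, such that
\[
\bU^\dagger d\Sigma\,\bU=\diag(\nu_1,\dots,\nu_d),\qquad \nu_i=\omega h_i\,dy+M_i\delta_e,
\]
with $h_i\not\equiv0$ meromorphic at $e$.
\end{lem}

\begin{proof}
The germs of holomorphic functions of $z$ along $y^{-1}(e)$ form a free module over the germs of holomorphic functions of $y$ at $e$, with basis $b_i$. We choose another basis. If $e\ne\pm2$, take the germs equal to $1$ near one of the $d$ points over $e$, and to $0$ near the others.

If $e=\pm2$, there are $N$ points over $e$. Centre the angle $t$ at one of them, so that $y-e$ is even in $t$ with a double zero. Put $\tilde h(t)=h(-t)$. As $h$ is positive on both sides of $t=0$, we have $\tilde h/h\to1$, and $\eta=t\tilde h/(h+\tilde h)$ is a local coordinate. So $1,\eta$ is a basis of the germs at this point. The cross terms vanish because $\eta h$ is odd and $\eta(0)=0$. The diagonal densities are $\omega$ times even meromorphic functions of $t$, which are meromorphic in $y$.
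\end{proof}

Let $s=\pm(y-e)$ be positive on the side of the support. If $\omega'/\omega$ is meromorphic with at most a simple pole at $e$, we can multiply the new basis vectors by holomorphic units to obtain
\begin{equation}\label{eq:model}
\nu_i=s^{\beta_i}ds+M_i\delta_0\quad\text{on }s\ge0 .
\end{equation}
The exponents $\beta_i>-1$ differ from the residue of $\omega'/\omega$ by integers.

Consider two such measures $\nu=s^\beta ds+M\delta_0$ and $\nu'=s^{\beta'}ds+M'\delta_0$, with $k=\beta'-\beta\in\Z$. Let $D$ be a scalar differential operator with coefficients holomorphic at $0$, and put $D^\sharp=s^{-\beta}D^*s^{\beta'}$. We call $D$ \emph{admissible} if $D^\sharp$ also has holomorphic coefficients and
\[
\int (Df)\,\bar p\,d\nu'=\int f\,\overline{D^\sharp p}\,d\nu
\]
for all smooth $f,p$ supported near $0$.

\begin{prop}\label{prop:local}
\begin{itemize}
\item[(i)] Assume that $\beta\in\Z$ or $M=M'=0$. Among the holomorphic operators of order at most $r$, the admissible ones form a subspace of codimension at most $\frac14(r+1-k)^2+C$, with $C$ independent of $r$.
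\item[(ii)] If a holomorphic $D$ of order at most $2r$ is symmetric with respect to $\nu$, its coefficient of $(d/ds)^{2r}$ vanishes to order at least $r$ at $0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $Ds^m=\sum_{l\in\Z}P_l(m)s^{m-l}$, where the polynomials $P_l$ have degree at most the order of $D$. Holomorphy of $D$ means that
\begin{equation}\label{eq:c0}
P_l(m)=0\qquad\text{for integers } 0\le m<l .
\end{equation}
Since $D^\sharp s^n=\sum_l\overline{P_l(l-\beta'-1-n)}\,s^{n+k-l}$, holomorphy of $D^\sharp$ means that
\begin{equation}\label{eq:c1}
P_l(l-\beta'-1-n)=0\qquad\text{for integers } 0\le n<l-k .
\end{equation}
Assume both. The remaining condition involves only finite jets at $0$, so we test it on $f=s^m$, $p=s^n$ near $0$. With $m_l=l-\beta'-1-n$, Lagrange's boundary form is
\[
\sum_l\frac{P_l(m)-P_l(m_l)}{m-m_l}\,s^{m-m_l},
\]
the quotient being $P_l'(m)$ if $m=m_l$. If $m<m_l$, then $m<l$ and $n<l-k$, so the term vanishes. Adding the contribution of the masses, the condition becomes
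\begin{equation}\label{eq:c2}
P'_{m+n+\beta'+1}(m)=M'\delta_{n0}P_m(m)-M\delta_{m0}P_{n+k}(-\beta-1),\qquad m,n\ge0,
\end{equation}
where the left side is $0$ if $\beta\notin\Z$.

(i) The conditions are linear and finite in number, so we may assume $r\ge|k|$. Put $l_0=\lfloor(r+k)/2\rfloor$ and impose $P_l=0$ for $l>l_0$. By \eqref{eq:c0}, this costs $\sum_{l=l_0+1}^r(r+1-l)=\binom{r-l_0+1}{2}$ conditions.

If $\beta\notin\Z$, then \eqref{eq:c2} is void. If $\beta\in\Z$, assign to each equation \eqref{eq:c2} the level $l=m+n+\beta'+1$. The equation \eqref{eq:c1} with the same $l,n$ reads $P_l(m)=0$, and follows from \eqref{eq:c0}. So in both cases at most $\max(l-k,0)$ conditions remain at level $l$. This gives at most $\binom{l_0-k+1}{2}$ conditions for all $l\le l_0$ together. For $l>l_0$, only the equations \eqref{eq:c2} with $mn=0$ and $l\le l_0+\max(\beta,\beta')+1$ survive, and their number is bounded. Finally,
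\[
\binom{r-l_0+1}{2}+\binom{l_0-k+1}{2}\le\frac{(r+1-k)^2}{4}.
\]

(ii) Now $\nu'=\nu$ and $D^\sharp=D$ is admissible. Let $l$ be the largest index with $P_l\ne0$. The coefficient in question is $O(s^{2r-l})$, so we must show that $l\le r$. We may assume $l\ge1$. By \eqref{eq:c0} and \eqref{eq:c1}, $P_l$ vanishes at $0,\dots,l-1$ and at $-\beta,\dots,l-1-\beta$. If $\beta\notin\Z$, these are $2l$ distinct roots.

If $\beta\in\Z$, then \eqref{eq:c2} shows that the roots common to both lists are double, except perhaps the first and the last when $M>0$. But when $M>0$, equation \eqref{eq:c2} with $(m,n)=(l,0)$ gives the further root $P_l(l)=0$. In all cases $2l-1\le\deg P_l\le2r$, so $l\le r$.
\end{proof}

\section{The endpoint conditions: counting}\label{sec:exist}

\begin{prop}\label{prop:exist}
Let $\mu$ be of Jacobi type with index $N$. The $G_N$-operators of order at most $r$ having all the $x_n$ as eigenfunctions form a space of dimension at least $Nr-C$, with $C$ independent of $r$. In particular, $\mu$ is $G_N$-bispectral.
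\end{prop}

\begin{proof}
Take $\omega,h,u$ as in Lemma~\ref{lem:J}. Consider the operators $L=\sum_{k\le r}\bA_k\partial^k$ in which $\bA_k$ is a polynomial of degree at most $k$ whose coefficient of $y^k$ is upper triangular. By \eqref{eq:basis} they preserve every $\cP_n$. They form a space of dimension
\[
\sum_{k=0}^r\Big(d^2k+\frac{d(d+1)}2\Big)=\frac{d^2(r+1)^2}{2}+N(r+1).
\]
At each of $e_1,e_2$ choose $\bU$ giving \eqref{eq:model}. Require every entry $(\bU^{-1}L\bU)_{ij}$ to be admissible for $\nu=\nu_j$, $\nu'=\nu_i$. Masses occur only where the exponents are integers, so Proposition~\ref{prop:local}(i) applies. At each endpoint the number of conditions is at most
\[
\sum_{i,j}\frac{(r+1-\beta_i+\beta_j)^2}{4}+O(1)=\frac{d^2(r+1)^2}{4}+O(1),
\]
since $\sum_{i,j}(\beta_i-\beta_j)=0$. A subspace of dimension at least $Nr-C$ remains. Let $L$ belong to it.

By \eqref{eq:W}, each branch of $\bW$ is holomorphic and invertible off $e_1,e_2$. So the rational coefficients of $L^\sharp$ have no poles off $e_1,e_2$. By admissibility they have none at $e_1,e_2$ either, and hence $L^\sharp\cP\subset\cP$. A partition of unity, admissibility at the endpoints and integration by parts in between give $\langle Lf,p\rangle=\langle f,L^\sharp p\rangle$ on $\cP$.

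It remains to see that $L^\sharp$ preserves every $\cP_n$, for then $L$ is diagonal. Put $w=\omega h|\dot y|$. The formal adjoint of a term $c\,\vartheta^kT_g$ of $L$ is
\[
w^{-1}(\pm\vartheta)^kw\cdot(c_*\circ g^{-1})\,\frac{h\circ g^{-1}}{h}\,T_{g^{-1}} .
\]
The rational function $\vartheta w/w$ is finite at $0$ and $\infty$. So is $(h\circ g^{-1})/h$, because $h=h_*$ has the same order at both points. The function $c_*\circ g^{-1}$ is finite at both points, and if $g$ is a reflection its value at $\infty$ is $\overline{c(\infty)}=0$. Thus $L^\sharp$ inherits condition (iii) of Lemma~\ref{lem:flag} from $L$.

Only a space of bounded dimension among these operators has order zero, so for large $r$ some $L$ has positive order.
\end{proof}

\section{The general CMV bispectral problem with reflections}\label{sec:gen}

Let $\mu$ be $G$-bispectral and different from the Lebesgue measure. By Propositions~\ref{prop:rot} and \ref{prop:sym}, there is a symmetric $G$-operator $L$ of order $r\ge1$ with $Lx_n=\lambda_nx_n$ for all $n$. The elements $g$ with $L_g\ne0$ generate a subgroup of $G$, which contains a reflection by Proposition~\ref{prop:rot}. After a rotation this subgroup is some $G_N$. We keep these assumptions until Theorem~\ref{thm:main}.

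Put $K=L^2$, and write its component at the identity as
\[
K_{\id}=a(z)\,\partial^{2r}+a_1(z)\,\partial^{2r-1}+\cdots .
\]
Since $K$ has polynomial matrix coefficients, $K_{\id}$ has no poles in $\C\setminus\{0\}$ where $\dot y\ne0$. By Lemma~\ref{lem:flag}, $a=O(y^{2r})$ and $a_1=O(y^{2r-1})$ as $z\to0,\infty$. Therefore
\[
\tau(y)=\tr\bA_r^2=\Tr a
\]
is a polynomial of degree at most $2r$.

\begin{prop}\label{prop:density}
We have $\tau\ne0$. Apart from finitely many masses, $d\mu=\omega(y)h(z)|dy|$ with $h$ rational. Moreover, there is a rational function $\psi(y)$ such that, on each interval of the complement of a finite set, $\omega'=\psi\omega$ and either $\omega>0$ or $\omega\equiv0$.
\end{prop}

\begin{proof}
Let $I$ be a small arc on which $\dot y\ne0$, and put $\mu_g(B)=\mu(gB)$. Test the symmetry of $L$ on one function supported in $gI$ and one supported in $I$. Using $y$ as coordinate on $I$, we get the following identity of differential operators with distribution coefficients:
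\begin{equation}\label{eq:gsym}
\mu\,L_g=(T_gL_{g^{-1}}T_g^{-1})^*\,\mu_g .
\end{equation}
Suppose that $L_g\ne0$. The operators $L_g$ and $L_{g^{-1}}$ have the same order, since otherwise the top coefficient of \eqref{eq:gsym} would force $\mu$ to have finite support. That coefficient then gives $\mu_g=\rho_g\mu$ off a finite set, with $\rho_g\neq0$ rational. By composition, the same holds for every $g\in G_N$.

Off a finite set, $\rho_g\ge0$ on the support of $\mu$, and $\rho_{\id}=1$. So $h=1/\sum_g\rho_g$ is a rational function, real on $\T$, and $\mu=h\sum_g\mu_g$ off a finite set. The invariant measure $\sum_g\mu_g$ is the lift of a measure $\sigma$ in the variable $y$, and $d\Sigma=\bH\,d\sigma$ off a finite set. At all but finitely many points of the support of $\sigma$, the matrix $\bH$ is positive definite and the matrix $i^r\bA_r$ is non-zero and self-adjoint with respect to $\bH$. Hence $\tau\ne0$, and so $a\ne0$.

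The two top coefficients of \eqref{eq:gsym}, for $K$ and $g=\id$, give $a=a_*$ and
\begin{equation}\label{eq:pearson}
2r\,\partial(a\mu)=(a_1+a_{1*})\,\mu\qquad\text{wherever }\dot y\ne0 .
\end{equation}
So off a finite set $\sigma$ has an analytic density $\omega$, which solves $\omega'=\psi\omega$ with
\begin{equation}\label{eq:psi}
\psi=\frac{a_1+a_{1*}}{2ra}-\frac{\partial a}{a}-\frac{\partial h}{h}.
\end{equation}
Since $\mu$ has infinite support, $\omega>0$ on some interval. Over that interval $\psi$ is $G_N$-invariant, so it is a rational function of $y$.
\end{proof}

On an interval where $\omega>0$, every symmetric $G_N$-operator $S$ satisfies
\begin{equation}\label{eq:formal}
\bW S=S^*\bW .
\end{equation}
This identity persists under analytic continuation of $\bW=\omega\bH$. Let $e_1<e_2$ be the infimum and supremum of $\{\omega>0\}$. The next result shows that these two points use up all the zeros of $\tau$.

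\begin{prop}\label{prop:omega}
After multiplying $h$ by a rational function of $y$, we may take
\[
\omega=(y-e_1)^{\gamma_1}(e_2-y)^{\gamma_2}\quad\text{on }(e_1,e_2).
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:split} at $e_j$. Each diagonal entry of $\bU^{-1}K\bU$ is symmetric with respect to the corresponding $\nu_i$, and their coefficients of $\partial^{2r}$ add up to $\tau$. If $\psi$ has at most a simple pole at $e_j$, these coefficients vanish to order at least $r$, by Proposition~\ref{prop:local}(ii). If $\psi$ has a multiple pole, they vanish to order greater than $r$, by Lemma~\ref{lem:pole} in the Appendix. As $\tau\ne0$ has degree at most $2r$, we conclude that
\[
\tau=c\,(y-e_1)^r(y-e_2)^r,\qquad c\ne0,
\]
and that $\psi$ has at most simple poles at $e_1,e_2$.

Since $\deg\tau=2r$, the quotient $a/y^{2r}$ has a non-zero limit at $z=0$ or at $z=\infty$. Then \eqref{eq:psi} gives $\psi=O(1/y)$ at infinity.

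Now let $\xi\in\C\setminus\{e_1,e_2\}$. Write $\bH=\bU_1\Delta\bU_2$ in Smith normal form near $\xi$, with $\bU_1,\bU_2$ holomorphic and invertible and $\Delta=\diag((y-\xi)^{k_i})$, $k_i\in\Z$. Put $\widehat K=\bU_2K\bU_2^{-1}$. By \eqref{eq:formal},
\[
(\omega\Delta)\widehat K(\omega\Delta)^{-1}=\bU_1^{-1}K^*\bU_1
\]
is holomorphic at $\xi$. As $\tau(\xi)\ne0$, the coefficient of $\partial^{2r}$ in some $\widehat K_{ii}$ does not vanish at $\xi$. By Lemma~\ref{lem:pole}, $\psi+k_i/(y-\xi)$ is holomorphic at $\xi$.

Thus all the poles of $\psi$ are simple, and the residues off $e_1,e_2$ are integers. On each of the intervals of Proposition~\ref{prop:density}, $\omega$ is therefore a constant multiple of $(y-e_1)^{\gamma_1}(e_2-y)^{\gamma_2}R(y)$, for one rational function $R$. The constant does not change across a point $\xi\in(e_1,e_2)$. Indeed, $\Tr a=\tau$ shows that $a(\zeta)\ne0$ for some $\zeta$ over $\xi$, and then \eqref{eq:pearson} shows that $\omega h$ is analytic across $\zeta$.
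\end{proof}

From now on $\omega$ and $h$ are normalized in this way. Since $\mu$ is finite and positive, $h$ has no poles on $E$ and $h\ge0$ there.

\begin{prop}\label{prop:mass}
Every mass of $\mu$ lies over an endpoint $e_j$ with $\gamma_j\in\Z$.
\end{prop}

\begin{proof}
Let $\xi$ be any other point, and let $\mu_\xi$ be the restriction of $\mu$ to $y^{-1}(\xi)$. Test the symmetry of $L$ on $\varphi(y)f$ and $\varphi(y)p$, where $f,p\in\cP$ and $\varphi$ is a cutoff equal to $1$ near $\xi$. By \eqref{eq:formal}, the absolutely continuous part of $\mu$ contributes only a boundary term at $\xi$.

This term vanishes. If $\xi\ne e_1,e_2$, the density of $\Sigma$ is analytic or zero near $\xi$. If $\xi=e_j$, Lagrange's boundary form is $\omega$ times a rational function. It has a finite limit at $e_j$ because its derivative is integrable, and the limit is $0$ because $\gamma_j\notin\Z$.

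So $L$ is symmetric on $\cP$ with respect to $\mu_\xi$. The $x_n$ with different eigenvalues are then orthogonal in the finite-dimensional space $L^2(\mu_\xi)$. There are infinitely many eigenvalues, so some $x_n$ is zero in that space. By \eqref{eq:zeros}, $\mu_\xi=0$.
\end{proof}

\begin{prop}\label{prop:u}
All zeros and poles of $u=h\dot y$ in $\C\setminus\{0\}$ lie over $e_1,e_2$.
\end{prop}

\begin{proof}
Let $\zeta\ne0$ lie over $\xi\ne e_1,e_2$. The map $\widetilde Lf=(Lf_*)_*$ is a $G_N$-operator by Lemma~\ref{lem:ad}. It is symmetric, and $\widetilde L\chi_n=\lambda_n\chi_n$.

Let $\cQ$ be the space of rational functions $f$ such that all poles of $f$ in $\C\setminus\{0\}$ lie over $\xi$, and $uf$ has no poles over $\xi$. By \eqref{eq:W}, the last condition says that $\bW\mathbf f$ is holomorphic at $\xi$. So \eqref{eq:formal} shows that $L$ and $\widetilde L$ preserve $\cQ$. The quotient $(\cP+\cQ)/(\cP\cap\cQ)$ has finite dimension. Hence there is a polynomial $P\ne0$ such that $P(L)$ and $P(\widetilde L)$ map $\cP+\cQ$ into $\cP\cap\cQ$. By Proposition~\ref{prop:sym}, $P(\lambda_n)\ne0$ for infinitely many $n$.

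For these $n$ we have $x_n,\chi_n\in\cQ$. If $u$ had a pole at $\zeta$, both would vanish at $\zeta$, contrary to \eqref{eq:zeros}. So $u$ has no poles over $\xi$.

Next, $\langle Lf,p\rangle=\langle f,Lp\rangle$ for $f\in\cQ$ and $p\in\cP$, and likewise for $\widetilde L$. The integrals converge, since $\mu$ has no masses over $\xi$ and $uf$ is bounded near $y^{-1}(\xi)$. If $\xi\notin(e_1,e_2)$, then $\mathbf f$ is smooth on the support of $\Sigma$, and the identity is known. Otherwise split $\mathbf f$ with a cutoff. The piece away from $\xi$ is smooth. For the piece near $\xi$ the vector $\bW\mathbf f$ is smooth, and we integrate by parts in $\bW L\mathbf f=L^*(\bW\mathbf f)$.

Suppose that $u(\zeta)=0$, so that $f=1/(z-\zeta)\in\cQ$. Since $P(L)f$ and $P(\widetilde L)f$ are Laurent polynomials, for large $n$ we have
\[
P(\lambda_n)\langle f,x_n\rangle=\langle P(L)f,x_n\rangle=0,\qquad
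P(\lambda_n)\langle f,\chi_n\rangle=\langle P(\widetilde L)f,\chi_n\rangle=0 .
\]
This contradicts Lemma~\ref{lem:second} in the Appendix.
\end{proof}

Propositions~\ref{prop:density}--\ref{prop:u} and Lemma~\ref{lem:J} show that $\mu$ is of Jacobi type with index $N$. Together with Propositions~\ref{prop:rot} and \ref{prop:exist}, this proves our main result.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of rotations and reflections of $\T$, and let $\mu$ be a probability measure on $\T$ with infinite support. The following are equivalent:
\begin{itemize}
\item[(i)] All but finitely many OLP of $\mu$ are eigenfunctions of a $G$-operator $L\colon\cP\to\cP$ of positive order.
\item[(ii)] Either $\mu$ is the Lebesgue measure or, after a rotation of the variable, $G$ contains some $G_N$ and $\mu$ is of Jacobi type with index $N$.
\end{itemize}
Any operator as in {\rm(i)} has all the OLP as eigenfunctions.
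\end{thm}

For the single reflection $Rf(z)=f(1/z)$ used in \cite{VZ1}, the theorem reads as follows.

\begin{cor}
The OLP of $\mu$ are eigenfunctions of an operator $D_0+D_1R$ of positive order, where $D_0,D_1$ are differential operators with rational coefficients, iff
\[
d\mu=c\,1_{\{t_1<|t|<t_2\}}\prod_{j=1}^2|z-e^{it_j}|^{a_j}|z-e^{-it_j}|^{a_j'}\,dt+\sum_{j=1}^2\big(M_j\delta_{e^{it_j}}+M_j'\delta_{e^{-it_j}}\big).
\]
Here $c>0$, $0\le t_1<t_2\le\pi$, the exponents $a_j,a_j'>-1$ differ by an odd integer, and the masses $M_j,M_j'\geq0$ vanish unless $a_j\in\Z$.
\end{cor}

For instance, the normalization of $|1-z|\,dt+M\delta_1$ is not bispectral for $G_1$ when $M>0$ only if (J2) fails at $z=1$; since the exponents there are $0$ and $1$, it is in fact bispectral for every $M\ge0$. In contrast, the Lebesgue measure with a mass added is not bispectral for any finite group, because all its exponents are half-integers.

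\section{Differential operators: band matrices and matrix measures}\label{sec:band}

We now drop the reflections and weaken the eigenvalue equation instead. A differential operator preserving $\cP$ is a finite sum $D=\sum_jz^jp_j(\vartheta)$ with polynomials $p_j$. Call the largest $|j|$ with $p_j\ne0$ its \emph{width}. Applying $D$ to $z^{\pm m}$ shows two things:
\begin{itemize}
\item If $D\cP_n\subset\cP_{n+b}$ for large $n$, the width is at most $\lfloor b/2\rfloor$.
\item If the width is at most $k$, then $D\cP_n\subset\cP_{n+2k}$ for all $n$.
\end{itemize}
Put
\[
\delta D=z^{-1}Dz-D=\sum_jz^j\big(p_j(\vartheta+1)-p_j(\vartheta)\big).
\]
The map $\delta$ lowers a positive order by exactly one, does not increase the width, and commutes with taking adjoints. As in Lemma~\ref{lem:ad}, the ad-condition $\delta^{r+1}D=0$ characterizes the differential operators of order at most $r$ among the linear maps of $\cP$ (compare \cite[Theorem~2.2]{GV}).

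\begin{thm}\label{thm:band}
For every integer $b\ge0$ the following are equivalent:
\begin{itemize}
\item[(i)] Some differential operator $D\colon\cP\to\cP$ of positive order satisfies
\[
Dx_n\in\spn\{x_{n-b},\dots,x_{n+b}\}\quad\text{for all large }n.
\]
\item[(ii)] There are real trigonometric polynomials $A\ne0$ and $B$, of degree at most $\lfloor b/2\rfloor$, such that $\frac{d}{dt}(A\mu)=B\mu$ as distributions on $\T$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). The adjoint $D^\dagger$ is defined on $\cP$ and satisfies the same band condition. By the ad-condition it is a differential operator. Both $D$ and $D^\dagger$ have width at most $k=\lfloor b/2\rfloor$, so we may assume that $D$ is symmetric. Applying $\delta$ repeatedly, we reach a symmetric operator $A\vartheta+C$ of width at most $k$, with $A\ne0$. One more application shows that $A$ is real on $\T$. The identity $\langle(A\vartheta+C)f,1\rangle=\langle f,C\rangle$ is then (ii), with $B=-2\operatorname{Im}C$.

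Conversely, (ii) says that $D=-i(A\frac{d}{dt}+\frac B2)$ is symmetric. It maps $\cP_n$ into $\cP_{n+2k}$, so it satisfies the band condition for every $n$.
\end{proof}

Condition (ii) is the Pearson equation of semiclassical measures, whose first order structure relations are well known (see \cite{BRS} and its references). The theorem says that higher order operators give nothing more, at any bandwidth. For $b=1$, the functions $A,B$ are constant and $\mu$ is the Lebesgue measure, which is \cite[Theorem~6.5]{GV}. That theorem is sharp, since the weight $e^{\cos t}$ satisfies (ii) with $b=2$.

Now let $\mu$ be an $\ell\times\ell$ matrix measure such that $\langle f,p\rangle=\int p^\dagger d\mu\,f$ is positive definite on $\cP^\ell$, normalized by $\mu(\T)=I$. The columns of the $n$th matrix OLP span $\mathcal H_n=\cP_n^\ell\ominus\cP_{n-1}^\ell$. This OLP is an eigenfunction of $D$, with a matrix eigenvalue, iff $D\mathcal H_n\subset\mathcal H_n$.

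\begin{thm}\label{thm:matrix}
There is a differential operator of positive order, with matrix Laurent polynomial coefficients, that preserves $\mathcal H_n$ for all large $n$ iff, in some orthonormal basis of $\C^\ell$,
\[
d\mu=z^{-J}W_0\,z^{J}dt\oplus d\mu' .
\]
Here $W_0$ is a constant positive definite matrix of size at least one, $J$ is diagonal with integer entries, and $\mu'$ is arbitrary or absent.
\end{thm}

\begin{proof}
For such a measure, $(\vartheta+J)\oplus0$ is symmetric and preserves every $\cP_n^\ell$, hence every $\mathcal H_n$.

Conversely, arguing as in Theorem~\ref{thm:band} with $b=0$, we may assume that $D$ is symmetric of width $0$. So $D=P(\vartheta)$ with $P$ a non-constant matrix polynomial. In terms of the moments $C_j=\int z^jd\mu$, symmetry reads
\[
C_jP(m+j)=P(m)^\dagger C_j .
\]
This holds for all integers $m$, hence for all real $m$. Taking $j=0$ shows that $P(m)$ is Hermitian. For large real $m$, write its spectral decomposition as $P(m)=\sum_i\lambda_i(m)E_i(m)$, with distinct analytic algebraic eigenvalues $\lambda_i$. The projections $E_i(m)$ are bounded algebraic functions, so they converge to complementary orthogonal projections $E_i$ as $m\to\infty$. From
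\[
\big(\lambda_{i'}(m+j)-\lambda_i(m)\big)\,E_i(m)\,C_j\,E_{i'}(m+j)=0
\]
we get $E_iC_jE_{i'}=0$ unless $\lambda_{i'}(\cdot+j)=\lambda_i$ identically.

As $P$ is unbounded, some eigenvalue, say $\lambda_1$, is not constant. Being algebraic, it is not periodic. Let $\mathcal I$ be the set of those $i$ with $\lambda_i=\lambda_1(\cdot+n_i)$ for an integer $n_i$, which is then unique. For $i\in\mathcal I$ we have $E_iC_jE_{i'}=0$ unless $i'\in\mathcal I$ and $j=n_i-n_{i'}$. This is the required splitting, on the range of $\sum_{i\in\mathcal I}E_i$, with $J=\sum_{i\in\mathcal I}n_iE_i$.
\end{proof}

So matrix measures do give non-constant solutions, such as the weight $\left(\begin{smallmatrix}1&cz\\ \bar cz^{-1}&1\end{smallmatrix}\right)$ with $0<|c|<1$. However, every irreducible solution is a constant weight conjugated by a diagonal matrix of monomials.

\section{Conclusions and outlook}

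Once reflections are admitted, the CMV bispectral problem has an answer parallel to that of Krall's problem on an interval: Jacobi singularities at the endpoints, and masses where the exponents are integers. The circle adds the freedom to open gaps and to shift individual exponents by integers.

Several questions are left open. Proposition~\ref{prop:exist} is a dimension count, so it gives neither a closed formula for the operators nor their least order. Positivity of the measure is used repeatedly, and we have not treated quasi-definite functionals. Finiteness of the group is also essential to the method, which says nothing about $q$-difference operators when $q$ is not a root of unity.

\section{Appendix}

We prove here the two technical results used in Section~\ref{sec:gen}.

\begin{lem}\label{lem:pole}
Let $D=a(s)\partial_s^{2r}+\cdots$, $r\ge1$, have coefficients holomorphic at $0$. Suppose that $v'/v$ is meromorphic with a pole of order $\kappa\ge1$ at $0$, and that $vDv^{-1}$ also has holomorphic coefficients. Then $a(0)=0$. If $\kappa\ge2$, then $a$ vanishes to order at least $\kappa r$.
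\end{lem}

\begin{proof}
Conjugation replaces $\partial_s$ by $\partial_s-v'/v$. This changes the coefficient of $\partial_s^{2r-1}$ by $-2r\,a\,v'/v$, so $a(0)=0$.

Let $\kappa\ge2$, $D\neq0$ and $v'/v=cs^{-\kappa}+\cdots$ with $c\ne0$. Give $s^i\partial_s^j$ the weight $i-\kappa j$. Commuting $\partial_s$ with $s$ produces only terms of higher weight. Let $-n$ be the lowest weight in $D$. Write the terms of that weight as $\sum_jq_js^{\kappa j-n}\partial_s^j$, and put $Q(X)=\sum_jq_jX^j$. Holomorphy forces $Q$ to vanish to order at least $n/\kappa$ at $0$. The corresponding polynomial for $vDv^{-1}$ is $Q(X-c)$, so $Q$ also vanishes to order at least $n/\kappa$ at $-c$. As $\deg Q\le2r$, we get $n\le\kappa r$. Hence $a$ vanishes to order at least $2r\kappa-n\ge\kappa r$.
\end{proof}

\begin{lem}\label{lem:second}
Let $n\ge1$ and $\zeta\ne0$, and let $f=1/(z-\zeta)$ be $\mu$-integrable. Then $\int fx_n\,d\mu$ and $\int f\chi_n\,d\mu$ are not both zero.
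\end{lem}

\begin{proof}
Suppose that both vanish. As $zf=1+\zeta f$, both still vanish with $zf$ in place of $f$. Let $\epsilon=0$ for even $n$ and $\epsilon=1$ for odd $n$. Inspecting the powers of $z$ gives
\[
z^\epsilon f\cdot(x_n-x_n(\zeta))\in\cP_{n-1},\qquad z^{1-\epsilon}f\cdot(\chi_n-\chi_n(\zeta))\in(\cP_{n-1})_* .
\]
Integrate the first function against $\chi_n=\bar x_n$ and the second against $x_n=\bar\chi_n$. By orthogonality, $\int f|x_n|^2d\mu=\int zf|x_n|^2d\mu=0$. Therefore $1=\int(z-\zeta)f|x_n|^2d\mu=0$, which is absurd.
\end{proof}

\end{document}
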